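\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,dsfont}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\sco}{\dot{\boldsymbol{\ell}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Distribution-Free GOF Testing for Copulas from Ranks]{Goodness-of-Fit Testing for Copulas with Unknown Margins: Distribution-Free and Optimal without Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a random sample is drawn from a multivariate distribution with unknown continuous margins, and that its copula is hypothesized to lie in a parametric family. From the ranks and a root-$n$ consistent parameter estimator we build a process whose weak limit under this hypothesis is a standard Wiener process on the unit hypercube. Can, Einmahl and Laeven obtained such a process for parametric margins and smooth positive copula densities, after trimming the boundary of the hypercube. We need no model for the margins, no trimming, and no smoothness of the copula in its arguments. The only copulas excluded are the shuffles of Min, for which we show that no asymptotically linear rank process can have a Wiener limit. For families that are differentiable in quadratic mean, the process retains all the information in the data, in every direction of local departure. Along the way we prove that the rank likelihood is locally asymptotically normal at every copula.
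\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}
Let $\mathbf{X}_i=(X_{i1},\ldots,X_{id})^\mathsf{T}$, $i=1,\ldots,n$, be independent observations from a distribution function (df) $F$ on $\R^d$, $d\ge2$, whose margins $F_1,\ldots,F_d$ are continuous. The \emph{copula} $C$ of $F$ is the common df of the unobserved vectors
\[
\bU_i=(F_1(X_{i1}),\ldots,F_d(X_{id}))^\mathsf{T}.
\]
It determines the law of the ranks $R_{ij}=\sum_{l=1}^n\ind\{X_{lj}\le X_{ij}\}$. We use the same symbol for a df and its measure. The goodness-of-fit (GOF) problem is to test whether $C$ belongs to a given family $\mathcal{C}=\{C_\bl:\bl\in\Lambda\}$, with $\Lambda$ open in $\R^p$.

Most tests for this problem use ranks, so that the margins need not be modeled; see the surveys by \cite{GRB09} and \cite{F13}. Their limit laws usually depend on $\mathcal{C}$ and on the true parameter, and critical values are found by resampling. This is also the case for the score processes of \cite{BRS06}, and for the recent pattern-based tests of \cite{BG26}, which need no smoothness of the copula. Particular statistics with a pivotal limit are available. Some compare finitely many moments, as in \cite{S98}, and others use kernel estimates of a smooth copula density, as in \cite{F05}.

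The closest earlier work is \cite{CEL20}, henceforth CEL, whose results we cite by their numbers in the arXiv version. Using the martingale transform of \cite{K81,K93}, CEL obtain an entire process that converges to a standard Wiener process under the null hypothesis (their Theorem 4.1). Every continuous functional of it is then asymptotically \emph{distribution-free}. Their result has three restrictions. The margins must belong to a known parametric family. The copula must have a positive, continuously differentiable density, subject to further conditions of invertibility and bounded variation. Finally, a neighborhood of the boundary of $[0,1]^d$ is discarded, and accordingly their optimality result (Theorem 5.3) concerns perturbations supported in a cube $[\delta,1-\delta]^d$.

In this paper we remove all three restrictions, by means of a different transformation. We assume only that the parameter can be estimated at rate $\sqrt n$, that certain moments of $C_\bl$ are continuously differentiable in $\bl$, and that $C$ is not a shuffle of Min, a degenerate copula under which each coordinate is a piecewise isometry of the first. These assumptions follow from those of CEL. We also show that the last one cannot be dropped, whichever asymptotically linear rank process is used.

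We then prove that the test process is optimal for the problem with unknown margins. The main step is to determine, for an \emph{arbitrary} copula, all the scores that can be produced by changing the margins. They turn out to be exactly the functions orthogonal to the influence functions of smooth linear rank statistics. For smooth copula densities, such tangent spaces are studied in \citet[Sec.~4.7]{BKRW93} and \cite{CFT06}. As a by-product we obtain local asymptotic normality of the rank likelihood at every copula. This was proved for Gaussian copula models by \cite{HNW14}; see also \cite{SAW14}, and \cite{BR97} for transformation models.

Several ingredients of the construction are classical. Orthonormal components go back to \cite{N37} and, with estimated parameters, to \cite{DKT75}. Our way of eliminating the parameter resembles the recursive residuals of \cite{BDE75}. The idea of reaching a standard limit through a unitary operator is taken from \cite{K93,K16}, and rounding a preliminary estimator is a device of Le Cam; see \citet[Sec.~5.7]{V98}.

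Section 2 describes the difference between the empirical and the fitted copula through its action on smooth functions. Section 3 transforms its limit into a standard Wiener process. Section 4 gives the empirical version of the transformation and the first main result. Section 5 treats contiguous alternatives and contains the second main result. Section 6 discusses examples and limitations. All proofs are in Section 7.

\section{Comparing the empirical and the fitted copula}\label{sec.2}
Let $\widehat C$ be the empirical df of the points $\widehat\bU_i=(R_{i1}/n,\ldots,R_{id}/n)^\mathsf{T}$. Weak convergence of $\sqrt n(\widehat C-C)$ in the supremum norm is known under continuity of the partial derivatives of $C$ \citep{S12}. We avoid that condition by integrating smooth functions against $\widehat C$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(C)$, and $L^2_0(C)$ for the subspace of functions with mean zero. Put
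\[
\alpha_n(f)=\frac1{\sqrt n}\sum_{i=1}^nf(\bU_i),\qquad f\in L_0^2(C).
\]
A function $\phi$ on $[0,1]^d$ will be called \emph{smooth} if it is twice continuously differentiable there. For $k=1,2$, let $\|\phi\|_{(k)}$ be the largest supremum norm of its partial derivatives of orders $0,\ldots,k$. Define
\begin{equation}\label{I.def}
\cI_C\phi(\bu)=\phi(\bu)-\int\phi\,\dd C+\sum_{j=1}^d\int\partial_j\phi(\bv)\big(\ind\{u_j\le v_j\}-v_j\big)\,\dd C(\bv).
\end{equation}
This function belongs to $L^2_0(C)$, is Lipschitz in each coordinate with constant $2\|\phi\|_{(1)}$, and satisfies
\begin{equation}\label{I.bound}
\|\cI_C\phi\|_\infty\le(d+2)\|\phi\|_{(1)}.
\end{equation}
It is the influence function of the rank statistic $\int\phi\,\dd\widehat C$; see \cite{RSZ72}. That such statistics need no smoothness of $C$ is known from \cite{VW07}; see also \cite{RWZ17}. We use the following quantitative form of these facts.

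\begin{lem}\label{lem.lin}
There is a constant $c_d$, depending only on $d$, such that for every copula $C$, every smooth $\phi$ and every $n$,
\[
E\Big[\sqrt n\int\phi\,\dd(\widehat C-C)-\alpha_n(\cI_C\phi)\Big]^2\le\frac{c_d\|\phi\|_{(2)}^2}{n}.
\]
\end{lem}

Let $K_C$ be the closure in $L^2_0(C)$ of $\{\cI_C\phi:\phi\text{ smooth}\}$. A Wiener process is made of infinitely many independent normal variables, so we need to know when $K_C$ has infinite dimension. We call $C$ a \emph{shuffle of Min} if there are functions $m_2,\ldots,m_d$ and a partition of $[0,1]$ into finitely many intervals such that each $m_j$ is affine with slope $\pm1$ on each interval, and $u_j=m_j(u_1)$, $j=2,\ldots,d$, for $C$-almost all $\bu$. For $d=2$ this notion is due to \cite{MST92}.

\begin{thm}\label{thm.shuffle}
The space $K_C$ is finite-dimensional if and only if $C$ is a shuffle of Min.
\end{thm}

Fix smooth \emph{test functions} $\phi_1,\phi_2,\ldots$, with linear span $\cS$, such that every function in $C_c^\infty((0,1)^d)$ is a $\|\cdot\|_{(1)}$-limit of elements of $\cS$. One may take the monomials, or a suitable sequence in $C_c^\infty((0,1)^d)$ itself. Under the null hypothesis we write $C=C_{\bl_0}$, and our assumptions are as follows.\\

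\textbf{A1.} There is an estimator $\widehat\bl$ with $\sqrt n(\widehat\bl-\bl_0)=O_P(1)$.\\

\textbf{A2.} For each $k$, the mapping $\bl\mapsto\int\phi_k\,\dd C_\bl$ is continuously differentiable on $\Lambda$.\\

\textbf{A3.} The copula $C_{\bl_0}$ is not a shuffle of Min.\\

\begin{rem}\label{rem.compare}
With test functions in $C_c^\infty((0,1)^d)$, these assumptions are implied by those of CEL. Their A1 contains ours. Their A2 implies ours, because
\begin{equation}\label{parts}
\int\phi_k\,\dd C_\bl=(-1)^d\int C_\bl(\bu)\,\partial_1\cdots\partial_d\phi_k(\bu)\,\dd\bu.
\end{equation}
Their A4 provides a density, which rules out shuffles of Min.
\end{rem}

Let $\bl^*$ be the point of $\Lambda\cap n^{-1/2}\mathbb{Z}^p$ nearest to $\widehat\bl$, with ties broken lexicographically. It is defined for all large $n$ and again satisfies A1. We will transform
\[
\eta_n=\sqrt n\,(\widehat C-C_{\bl^*}).
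\]
For $\phi,\phi'\in\cS$, put
\[
D_\bl\phi=\nabla_\bl\int\phi\,\dd C_\bl\in\R^p,\qquad
\sigma_\bl(\phi,\phi')=\int(\cI_{C_\bl}\phi)(\cI_{C_\bl}\phi')\,\dd C_\bl .
\]
The function $\phi$ is held fixed in the differentiation, also when it carries an index $\bl$ below. Lemma \ref{lem.lin} and A1--A2 give
\begin{equation}\label{eta.exp}
\int\phi\,\dd\eta_n=\alpha_n(\cI_C\phi)+\sqrt n(\bl_0-\bl^*)^\mathsf{T}D_{\bl_0}\phi+o_P(1),\qquad\phi\in\cS.
\end{equation}

\section{Transforming the limit into a standard Wiener process}\label{sec.3}
By (\ref{eta.exp}), the finite-dimensional limits of $\eta_n$ along subsequences have the form
\begin{equation}\label{eta.lim}
\eta(\phi)=B_C(\cI_C\phi)+\boldsymbol{\zeta}^\mathsf{T}D_{\bl_0}\phi,\qquad\phi\in\cS,
\end{equation}
where $B_C$ is a centered Gaussian process on $L^2_0(C)$ with covariance $\langle\cdot,\cdot\rangle$ and $\boldsymbol\zeta$ is some random vector. We look for combinations of the test functions for which the second term vanishes and the first terms are independent standard normal variables.

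Linear dependencies may occur at $\bl_0$ and be absent at nearby parameter values, so a plug-in orthogonalization could be unstable. We therefore run the following procedure simultaneously for all $\bl$ in a nonempty set $N\subset\Lambda$. It builds a set $J$ of \emph{pivots} and a list of \emph{components} $\psi_{1,\bl},\psi_{2,\bl},\ldots\in\cS$, both initially empty. For $k=1,2,\ldots$, do the following.
\begin{enumerate}
\item Put $\chi_{k,\bl}=\phi_k-\sum_{l\in J}\beta_l\phi_l$, where the $\beta_l=\beta_l(k,\bl)$ minimize the Euclidean norm $|D_\bl\chi_{k,\bl}|$. If this norm is positive for every $\bl\in N$, add $k$ to $J$ and pass to $k+1$.
\item Otherwise put
\[
w_{k,\bl}=\chi_{k,\bl}-\sum_i\sigma_\bl(\chi_{k,\bl},\psi_{i,\bl})\,\psi_{i,\bl},
\]
the sum running over the components found so far. If $\sigma_\bl(w_{k,\bl},w_{k,\bl})>0$ for every $\bl\in N$, append $w_{k,\bl}/\sigma_\bl(w_{k,\bl},w_{k,\bl})^{1/2}$ to the list. If not, discard $k$.
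\end{enumerate}
The vectors $D_\bl\phi_l$, $l\in J$, remain linearly independent for all $\bl\in N$. Hence the $\beta_l$ are unique and $|J|\le p$.

Let $\psi_1,\psi_2,\ldots$ be the components obtained for $N=\{\bl_0\}$, and let $K_0$ be the closed linear span of the functions $\cI_C\psi_i$. Fix any orthonormal basis $e_1,e_2,\ldots$ of $L^2([0,1]^d)$, write $\|\cdot\|_2$ for the norm of that space, and put $E_i(\bu)=\int_{[\mathbf{0},\bu]}e_i(\bv)\,\dd\bv$.

\begin{thm}\label{thm.limit}
Under A2--A3, the sequence $(\psi_i)$ is infinite, $D_{\bl_0}\psi_i=\mathbf{0}$ for all $i$, and
\begin{equation}\label{K.split}
K_C=K_0+\operatorname{span}\{\cI_C\phi_l:l\in J\}.
\end{equation}
The assignment $Ve_i=\cI_C\psi_i$ defines a unitary operator $V$ from $L^2([0,1]^d)$ onto $K_0$. For any $\eta$ as in (\ref{eta.lim}), the series $\sum_i\eta(\psi_i)E_i(\bu)$ converges in mean square to a version of the standard Wiener process on $[0,1]^d$.
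\end{thm}

\section{Goodness-of-fit testing: null hypothesis}\label{sec.4}
For the empirical version, run the procedure for $k=1,\ldots,n$ on the set
\[
N_n=\{\bl\in\Lambda:|\bl-\bl^*|\le n^{-1/2}\log n\},
\]
and put $\widehat\psi_i=\psi_{i,\bl^*}$. Let $r_n$ be the largest $r\ge0$, not exceeding the number of components found, such that for all $\bl\in N_n$,
\begin{equation}\label{stop}
\big\|\big(\sigma_\bl(\widehat\psi_i,\widehat\psi_l)\big)_{i,l\le r}\big\|_{\mathrm{op}}\le2,\qquad
\sum_{i\le r}|D_\bl\widehat\psi_i|^2\le1,\qquad
\sum_{i\le r}\|\widehat\psi_i\|_{(2)}^2\le n.
\end{equation}
Here $\|\cdot\|_{\mathrm{op}}$ is the spectral norm. Both $r_n$ and the $\widehat\psi_i$ depend on the data through $\bl^*$ only. The test process is
\begin{equation}\label{W.def}
W_n(\bu)=\sum_{i=1}^{r_n}Z_{n,i}E_i(\bu),\qquad Z_{n,i}=\int\widehat\psi_i\,\dd\eta_n,\qquad\bu\in[0,1]^d.
\end{equation}
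If $\widehat\bl$ is a function of the ranks, then so is $W_n$, and its law is free of the margins for each $n$. For $s=\sum_is_ie_i\in L^2([0,1]^d)$ we have $\int s\,\dd W_n=\sum_{i\le r_n}s_iZ_{n,i}$. Our first main result is the following.

\begin{thm}\label{thm.null}
Let the margins be continuous and let $C=C_{\bl_0}$. Under A1--A3, the process $W_n$ converges weakly, in the space of continuous functions on $[0,1]^d$ with the supremum norm, to a standard Wiener process $W$. Moreover,
\begin{equation}\label{W.lin}
\int s\,\dd W_n=\alpha_n(Vs)+o_P(1)\qquad\text{for every }s\in L^2([0,1]^d).
\end{equation}
\end{thm}

\begin{rem}
The copula may be singular, and its support need not be the whole hypercube. No rank condition is placed on the derivatives $D_{\bl_0}\phi_k$, and $\widehat\bl$ need not have a limit law. A fully specified null copula is the case $p=0$, in which there are no pivots and only A3 is required.
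\end{rem}

The exclusion of the shuffles of Min is not an artifact of our construction.

\begin{thm}\label{thm.conv}
Let $C$ be a shuffle of Min. Suppose that, for each $\bu\in[0,1]^d$, $W_n'(\bu)$ is a function of the ranks and $W'_n(\bu)=\alpha_n(f_\bu)+o_P(1)$ for some $f_\bu\in L^2_0(C)$. Then the finite-dimensional distributions of $W_n'$ do not converge to those of a standard Wiener process.
\end{thm}

\section{Goodness-of-fit testing: contiguous alternatives}\label{sec.5}
We use the customary notation for square roots of measures. For a finite measure $\mu$ and $f\in L^2(\mu)$, the symbol $f\sqrt{\dd\mu}$ stands for $f\sqrt{\dd\mu/\dd\mu_0}\in L^2(\mu_0)$, where $\mu_0$ dominates all measures under consideration. The norm $\|\cdot\|_H$ of a linear combination of such terms does not depend on $\mu_0$. Probability measures $P_n$ on $(0,1)^d$ are said to have \emph{score} $h\in L_0^2(C)$ at $C$ if
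\[
\Big\|\sqrt n\big(\sqrt{\dd P_n}-\sqrt{\dd C}\big)-\tfrac12h\sqrt{\dd C}\Big\|_H\to0.
\]
In that case $P_n^n$ and $C^n$ are mutually contiguous, and
\begin{equation}\label{lan}
\log\frac{\dd P_n^n}{\dd C^n}=\alpha_n(h)-\tfrac12\|h\|^2+o_P(1);
\end{equation}
see \citet[Lemma 3.10.11]{VW96}. By Le Cam's third lemma, for $f\in L^2_0(C)$,
\begin{equation}\label{third}
\alpha_n(f)\stackrel{d}{\to}B_C(f)+\langle f,h\rangle\qquad\text{under }P_n^n,
\end{equation}
jointly for finitely many $f$.

Let $Q_j$ be the quantile function of $F_j$, and let $\mathbf{Q}(\bu)=(Q_1(u_1),\ldots,Q_d(u_d))^\mathsf{T}$. Each $Q_j$ is strictly increasing, and $F_j\circ Q_j$ is the identity. We consider the following alternatives.\\

\textbf{B0.} The $n$th sample is i.i.d.\ from the image $F_{(n)}$ of $P_n$ under $\mathbf{Q}$, where the $P_n$ have continuous margins and have score $h$ at $C=C_{\bl_0}$.\\

There is no support or orthogonality condition on $h$. If the $P_n$ are copulas, then $F_{(n)}$ has margins $F_1,\ldots,F_d$ and copula $P_n$. Assumption A1 continues to refer to sampling from the null df $F$. Let $h_0$ be the orthogonal projection of $h$ on $K_0$, and put $s_h=V^{-1}h_0$.

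\begin{thm}\label{thm.alt}
Under A1--A3 and B0, the process $W_n$ converges weakly to $\widetilde W=W+S$, where $S(\bu)=\int_{[\mathbf{0},\bu]}s_h(\bv)\,\dd\bv$.
\end{thm}

The part $h-h_0$ of the score does not appear in the limit. To prove optimality we must show that it can be imitated within the null hypothesis. The next result provides the required changes of the margins. By a \emph{marginal transformation} we mean a map $\Psi(\bu)=(\Psi_1(u_1),\ldots,\Psi_d(u_d))^\mathsf{T}$ with strictly increasing $\Psi_j:(0,1)\to(0,1)$. It leaves ranks unchanged. If $P$ has continuous margins, then its image $\Psi P$ has continuous margins and the same copula.

\begin{thm}\label{thm.flow}
Let $C$ be any copula and let $g\in L^2_0(C)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $g$ is orthogonal to $K_C$.
\item[(b)] There are marginal transformations $\Psi^{(n)}$ such that, whenever $P_n$ has score $h$ at $C$, the sequence $\Psi^{(n)}P_n$ has score $h+g$ at $C$.
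\item[(c)] $g$ is the score at $C$ of a sequence of distributions with continuous margins and copula $C$.
\end{enumerate}
\end{thm}

\begin{rem}
Put $a_j(x)=\int\ind\{u_j\le x\}g\,\dd C$. By (\ref{I.def}), condition (a) says that
\begin{equation}\label{div}
\int\phi\,g\,\dd C=-\sum_{j=1}^d\int a_j(u_j)\,\partial_j\phi(\bu)\,\dd C(\bu)
\end{equation}
for all smooth $\phi$. If $C$ has a smooth positive density $c$, this yields the familiar form $g=\sum_j(a_j'+a_j\partial_j\log c)$ of a marginal score, which also appears in Section 3 of CEL. The point of the theorem is that (\ref{div}) itself forces $C$ to be regular along the flow of the vector field $(a_1,\ldots,a_d)$, and that no other regularity is needed.
\end{rem}

A first consequence identifies the information in the ranks.

\begin{thm}\label{thm.rank}
Let $C$ be any copula, and let $P_n$ have continuous margins and score $h$ at $C$. Let $L_n^R$ be the probability of the observed array of ranks under $P_n^n$, divided by its probability under $C^n$. With $h_1$ the orthogonal projection of $h$ on $K_C$,
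\[
\log L_n^R=\alpha_n(h_1)-\tfrac12\|h_1\|^2+o_P(1)\qquad\text{under }C^n.
\]
\end{thm}

To imitate a change of the parameter as well, we assume differentiability in quadratic mean. The assumption is void for a fully specified null copula.\\

\textbf{B1.} There is a vector $\sco$ of $p$ functions in $L_0^2(C)$ such that, as $\mathbf{t}\to\mathbf{0}$,
\[
\Big\|\sqrt{\dd C_{\bl_0+\mathbf{t}}}-\sqrt{\dd C}-\tfrac12\mathbf{t}^\mathsf{T}\sco\sqrt{\dd C}\Big\|_H=o(|\mathbf{t}|).
\]

Write $d(P,P')=\sup_A|P(A)-P'(A)|$ for the distance in variation, $\Phi$ for the standard normal df, and $z_\alpha=\Phi^{-1}(1-\alpha)$ for $0<\alpha<1$. Let $\mathbb{W}$ and $\widetilde{\mathbb{W}}$ be the laws of $W$ and $\widetilde W$. Our second main result is the following.

\begin{thm}\label{thm.opt}
Assume A1--A3 and B0--B1. Then $K_0=\{f\in K_C:\langle f,\sco\rangle=\mathbf{0}\}$, and there are dfs $G_{(n)}$, with continuous margins and copulas in $\mathcal{C}$, for which the following hold.
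\begin{enumerate}
\item[(a)] Under $G_{(n)}^n$ the process $W_n$ converges weakly to $W$, and
\[
\lim_{n\to\infty}d(F_{(n)}^n,G_{(n)}^n)=d(\widetilde{\mathbb{W}},\mathbb{W})=2\Phi\big(\tfrac12\|h_0\|\big)-1.
\]
\item[(b)] Consider any tests based on $\mathbf{X}_1,\ldots,\mathbf{X}_n$ whose rejection probabilities under $G^n_{(n)}$ have limit superior at most $\alpha$. Their powers under $F^n_{(n)}$ have limit superior at most $1-\Phi(z_\alpha-\|h_0\|)$.
\item[(c)] If $h_0\ne0$, the test that rejects when $\int s_h\,\dd W_n>z_\alpha\|s_h\|_2$ attains this bound. Its rejection probability tends to $\alpha$ under $G_{(n)}^n$, and under every fixed null distribution that satisfies A1--A3.
\end{enumerate}
If the $P_n$ are copulas, then $h_0=0$ if and only if $h=\mathbf{t}^\mathsf{T}\sco$ for some $\mathbf{t}\in\R^p$.
\end{thm}

\begin{rem}
Thus $W_n$ separates an alternative from the null hypothesis as well as the full sample does, and every local departure of the copula that is not tangent to $\mathcal{C}$ produces a drift. The benchmark is the problem with unknown margins. If a correct parametric model for the margins is available, as in CEL, the null hypothesis is smaller and a higher power may be attainable.
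\end{rem}

\section{Examples and limitations}\label{sec.6}

\subsection{Examples}
Let the null copula be $C(u,v)=uv$. Take as test functions $2\cos(k\pi u)\cos(l\pi v)$, $k,l\ge0$, ordered by $\max(k,l)$. Those with $kl=0$ have $\cI_C\phi=0$ and are discarded. The others have $\cI_C\phi=\phi$ and are themselves the components. The first two conditions in (\ref{stop}) hold automatically, and the third makes $r_n$ of order $n^{1/3}$.

By Remark \ref{rem.compare}, Theorem \ref{thm.null} covers every family covered by CEL. For a family outside their scope, take the Marshall--Olkin copulas
\[
C_\bl(u,v)=\min(u^{1-\lambda_1}v,\,uv^{1-\lambda_2}),\qquad\bl\in(0,1)^2.
\]
They have a singular part and discontinuous partial derivatives. For test functions in $C_c^\infty((0,1)^2)$, A2 follows from (\ref{parts}) and dominated convergence. Assumption A3 holds because there is also an absolutely continuous part.

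As to A1, all copulas are Lipschitz, so $\|\widehat C-C\|_\infty=O_P(n^{-1/2})$ always. Hence an estimator that minimizes $\|\widehat C-C_\bl\|_\infty$ up to $n^{-1/2}$ satisfies A1 whenever $\|C_\bl-C_{\bl_0}\|_\infty\ge c\min(|\bl-\bl_0|,1)$ for some $c>0$. It uses only the ranks.

\subsection{Limitations}
Our theorems concern the null hypothesis and contiguous alternatives. To guarantee consistency against every fixed copula outside the uniform closure of $\mathcal{C}$, one can also reject when $\inf_\bl\|\widehat C-C_\bl\|_\infty>n^{-1/4}$. By the rate just mentioned and contiguity, this changes none of the limiting rejection probabilities above.

The results are asymptotic, and uniformity in $\bl_0$ is not claimed. The three bounds in (\ref{stop}) can be multiplied by any constant larger than one without affecting the proofs. We have not studied which choice of constants and test functions works best in finite samples.

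\section{Proofs}\label{sec.proofs}

\subsection*{Proof of Lemma \ref{lem.lin}}
Below, $c$ denotes constants that depend only on $d$. Almost surely $\widehat U_{ij}=n^{-1}\sum_l\ind\{U_{lj}\le U_{ij}\}$. Given $U_{ij}$, the variable $n\widehat U_{ij}-1$ is binomial, so $E(\widehat U_{ij}-U_{ij})^4\le c/n^2$. Put
\[
\kappa(\bv,\bu)=\sum_j\partial_j\phi(\bv)(\ind\{u_j\le v_j\}-v_j),\qquad\bar\kappa(\bu)=\int\kappa(\bv,\bu)\,\dd C(\bv).
\]
Taylor's formula gives
\[
\int\phi\,\dd\widehat C=\frac1n\sum_i\phi(\bU_i)+\frac1{n^2}\sum_{i,l}\kappa(\bU_i,\bU_l)+\rho_n,\qquad E\rho_n^2\le c\|\phi\|_{(2)}^2/n^2.
\]
The kernel $\kappa_0(\bv,\bu)=\kappa(\bv,\bu)-\bar\kappa(\bu)$ is bounded by $2d\|\phi\|_{(1)}$ and integrates to zero in each argument. In the expansion of $E[\sum_{i,l}\kappa_0(\bU_i,\bU_l)]^2$, a term vanishes if some index occurs exactly once, which leaves at most $3n^2$ terms. So $\kappa(\bU_i,\bU_l)$ can be replaced by $\bar\kappa(\bU_l)$ at the cost of an error of the same size as $\rho_n$. Since $\cI_C\phi=\phi-\int\phi\,\dd C+\bar\kappa$, the lemma follows. \hfill$\Box$

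\subsection*{Proof of Theorem \ref{thm.shuffle}}
Let $\bU\sim C$. Up to an additive constant,
\[
\cI_C\phi(\bu)=\phi(\bu)-\sum_j\int_0^{u_j}E[\partial_j\phi(\bU)\mid U_j=x]\,\dd x.
\]
Suppose that $C$ is a shuffle of Min, and put $\mathbf{m}=(m_1,\ldots,m_d)$ with $m_1(x)=x$. As $U_j$ is uniform, almost every point has exactly one preimage under $m_j$. Hence $E[\partial_j\phi(\bU)\mid U_j=m_j(x)]=\partial_j\phi(\mathbf{m}(x))$ for almost all $x$. On each interval of the partition, $x\mapsto\cI_C\phi(\mathbf{m}(x))$ is then Lipschitz with derivative zero, hence constant. So $K_C$ is finite-dimensional.

Conversely, let $K_C$ be finite-dimensional. If $\phi$ depends on $(u_1,u_j)$ only, then $\cI_C\phi$ is the function (\ref{I.def}) for the copula of $(U_1,U_j)$. Treating each pair separately and refining the partitions, we may therefore assume $d=2$.

\emph{Step 1: a finite grid.} Using regular conditional distributions, put
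\begin{gather*}
\pi_1(x,y)=P(U_1\le x\mid U_2=y),\qquad\pi_2(x,y)=P(U_2\le y\mid U_1=x),\\
\xi_{x,y}(\bu)=\big(\ind\{u_1\le x\}-\pi_1(x,y)\big)\big(\ind\{u_2\le y\}-\pi_2(x,y)\big).
\end{gather*}
For smooth $\rho$ and $\phi(\bu)=\int_{u_1}^1\int_{u_2}^1\rho(x,y)\,\dd y\,\dd x$, formula (\ref{I.def}) gives
\[
\cI_C\phi=\iint\xi_{x,y}\,\rho(x,y)\,\dd x\,\dd y+\text{constant}.
\]
Let $K'$ be spanned by $K_C$ and the constants. If $f\perp K'$, it follows that $\langle f,\xi_{x,y}\rangle=0$ for Lebesgue almost all $(x,y)$. By separability, $\xi_{x,y}\in K'$ for almost all $(x,y)$. These functions are thus linear combinations, in $L^2(C)$, of finitely many $\xi_{x_i,y_i}$. The lines $u_1=x_i$ and $u_2=y_i$ cut the square into finitely many open rectangles. Fix one of them, $A$, with $C(A)>0$, and let $C_A$ be $C$ conditioned on $A$. Then
\begin{equation}\label{const}
\xi_{x,y}\text{ is $C_A$-a.s.\ constant, for Lebesgue almost all }(x,y).
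\end{equation}

\emph{Step 2: three points.} Let $\bU\sim C$ and $\bU',\bU''\sim C_A$ be independent. Ties between them have probability zero. We claim that the event
\[
\mathcal{E}=\{U_1\text{ lies between }U_1'\text{ and }U_1''\}\cap\{U_2'\text{ lies between }U_2\text{ and }U_2''\}
\]
has probability zero. Put $x=U_1$ and $y=U_2'$. The following hold almost surely.
\begin{itemize}
\item[(i)] The function $\xi_{x,y}$ is $C_A$-a.s.\ equal to $\xi_{x,y}(\bU'')$. This follows from (\ref{const}), since $(x,y)$ has a Lebesgue density and is independent of $\bU''$.
\item[(ii)] We have $\pi_1(x,y)>0$ if $U_1'\le x$, and $\pi_1(x,y)<1$ if $U_1'>x$. This holds since $x$ is independent of $\bU'$ and $C_A\ll C$. Likewise $\pi_2(x,y)>0$ if $U_2\le y$, and $\pi_2(x,y)<1$ if $U_2>y$.
\item[(iii)] Of the four quadrants with corner $(x,y)$, the two on the same side of the line $u_1=x$ as $\bU'$ both have positive $C_A$-mass. Indeed, given $x$ and that side, $y$ is drawn from the second margin of $C_A$ conditioned on that side, and this margin has no atoms.
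\end{itemize}
On $\mathcal{E}$, the line $u_1=x$ separates $\bU''$ from $\bU'$, and the line $u_2=y$ separates $\bU''$ from $\bU$. By (ii), both factors of $\xi_{x,y}(\bU'')$ are nonzero. By (iii), $C_A$ charges a quadrant adjacent to that of $\bU''$. The values of $\xi_{x,y}$ on two adjacent quadrants have a nonpositive product, so they cannot be equal and nonzero. This contradicts (i) and proves the claim.

\emph{Step 3: conclusion.} Interchange $\bU'$ with $\bU''$, and the two coordinates with each other. We find that, almost surely,
\begin{equation}\label{between}
U_1\text{ lies between }U_1'\text{ and }U_1''\iff U_2\text{ lies between }U_2'\text{ and }U_2''.
\end{equation}
Integrating over $\bU$ gives $|U_1'-U_1''|=|U_2'-U_2''|$ almost surely. By continuity, this relation holds for any two points of the support of $C_A$. The support therefore lies on one line of slope $\pm1$.

Let $I_A$ be the interior of the convex hull of the support of the first margin of $C_A$. Each point of $I_A$ lies between $U_1'$ and $U_1''$ with positive probability. Since $A$ is a rectangle, (\ref{between}) shows that $U_1\in I_A$ implies $\bU\in A$, almost surely. Hence $U_2$ is an affine function of $U_1$ with slope $\pm1$ on $\{U_1\in I_A\}$. The finitely many intervals $I_A$ are disjoint and cover almost all of $[0,1]$, so $C$ is a shuffle of Min. \hfill$\Box$

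\subsection*{Proof of Theorem \ref{thm.limit}}
We first record a cut-off argument. Let $I$ be a bounded open interval, and let $a$ be continuous on its closure and zero at both endpoints. For small $\varepsilon$, choose $\theta_\varepsilon\in C_c^\infty(I)$ with values in $[0,1]$ and total variation $2$, equal to $1$ at points more than $\varepsilon$ away from the endpoints. Then, as $\varepsilon\downarrow0$,
\begin{equation}\label{cutoff}
\theta_\varepsilon\to\ind_I\text{ pointwise},\qquad\int|a(x)\theta_\varepsilon'(x)|\,\dd x\to0.
\end{equation}

We claim that $\cI_C\cS$ is dense in $K_C$. Let $g\in L^2_0(C)$ be orthogonal to $\cI_C\cS$. Then (\ref{div}) holds on $\cS$. By approximation in $\|\cdot\|_{(1)}$, it holds for all smooth functions with compact support in $(0,1)^d$. The $a_j$ are continuous and vanish at $0$ and $1$. For any smooth $\phi$, apply (\ref{div}) to $\phi(\bu)\prod_j\theta_\varepsilon(u_j)$ with $I=(0,1)$. Since $C$ has uniform margins, (\ref{cutoff}) yields (\ref{div}) for $\phi$. So $g\perp K_C$, which proves the claim.

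For $N=\{\bl_0\}$ we have $D_{\bl_0}\chi_{k,\bl_0}=\mathbf{0}$ for every $k\notin J$. The components are linear combinations of these $\chi_{k,\bl_0}$, so $D_{\bl_0}\psi_i=\mathbf{0}$. Step (2) of the procedure is the Gram--Schmidt process. Thus the $\cI_C\psi_i$ are orthonormal and have the same span as the $\cI_C\chi_{k,\bl_0}$, $k\notin J$. The right-hand side of (\ref{K.split}) is therefore a subspace of $K_C$ that contains $\cI_C\cS$. It is closed because $J$ is finite, and (\ref{K.split}) follows.

By Theorem \ref{thm.shuffle} and A3, $K_0$ is infinite-dimensional. So there are infinitely many components, and $V$ is unitary. Finally, the variables $\eta(\psi_i)=B_C(\cI_C\psi_i)$ are independent and standard normal, and Parseval's identity gives $\sum_iE_i(\bu)E_i(\bv)=\prod_j\min(u_j,v_j)$. \hfill$\Box$

\subsection*{Proof of Theorem \ref{thm.null}}
\emph{Step 1: stability of the procedure.} By A2 and uniform approximation, $\bl\mapsto\int\phi\,\dd C_\bl$ is continuous for all $\phi\in C_c^\infty((0,1)^d)$. So $\bl\mapsto C_\bl$ is weakly continuous. The integrands in (\ref{I.def}) are bounded, and continuous almost everywhere with respect to any copula. Hence $\cI_{C_\bl}\phi(\bu)$ is continuous in $\bl$ for each $\bu$. By the common Lipschitz bound, this continuity is uniform in $\bu$. It follows that $\sigma_\bl(\phi,\phi')$ is continuous in $\bl$ for $\phi,\phi'\in\cS$.

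We claim that for each $k$ there is a neighborhood $O_k$ of $\bl_0$ with the following property. Whenever $\bl_0\in N\subset O_k$, the procedure takes the same decisions on the indices $1,\ldots,k$ as it does for $N=\{\bl_0\}$, and the coefficients of the resulting components are given by continuous functions of $\bl\in O_k$ that do not depend on $N$.

Suppose that this holds for $k-1$. The pivots found so far have linearly independent gradients on $O_{k-1}$, so the coefficients of $\chi_{k,\bl}$ and $w_{k,\bl}$ are continuous there. Each of the two decisions on $k$ asks whether a nonnegative continuous function of $\bl$ is positive throughout $N$. If the function vanishes at $\bl_0$, the answer is no for every $N$ that contains $\bl_0$. Otherwise the answer is yes for every $N$ within a small enough neighborhood of $\bl_0$. The claim follows by induction.

\emph{Step 2: deterministic parameter values.} In Steps 2--4 we replace $\bl^*$, everywhere in the construction, by a deterministic sequence $\bl_n$ with $|\bl_n-\bl_0|\le L/\sqrt n$. Then $N_n$, $\widehat\psi_i$ and $r_n$ are deterministic. For large $n$ the set $N_n$ is a ball that contains $\bl_0$, and its radius tends to zero. By Step 1, for each fixed $i$,
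\begin{equation}\label{psi.conv}
\widehat\psi_i\to\psi_i\quad\text{within a fixed finite-dimensional subspace of }\cS.
\end{equation}
Fix $r$. Uniformly in $\bl\in N_n$, the matrix in (\ref{stop}) tends to the identity and the second expression tends to zero. The third expression stays bounded. Hence $r_n\to\infty$.

For $s=\sum_is_ie_i$, put $V_ns=\sum_{i\le r_n}s_i\,\cI_C\widehat\psi_i$. As $\bl_0\in N_n$, the first and third conditions in (\ref{stop}), together with (\ref{I.bound}), give
\begin{equation}\label{Vn}
\|V_ns\|^2\le2\|s\|_2^2,\qquad\|V_ns\|_\infty\le(d+2)\sqrt n\,\|s\|_2.
\end{equation}
By (\ref{psi.conv}) we have $V_ne_i\to Ve_i$ for each $i$. With (\ref{Vn}), this gives $V_ns\to Vs$ in $L^2(C)$ for every $s$.

\emph{Step 3: the remainder.} Put $\varepsilon_{n,i}=Z_{n,i}-\alpha_n(\cI_C\widehat\psi_i)$ for $i\le r_n$, and $\varepsilon_{n,i}=0$ otherwise. For $i\le r_n$,
\begin{align*}
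\varepsilon_{n,i}={}&\Big[\sqrt n\int\widehat\psi_i\,\dd(\widehat C-C)-\alpha_n(\cI_C\widehat\psi_i)\Big]\\
&-\sqrt n(\bl_n-\bl_0)^\mathsf{T}\int_0^1D_{\bl_0+t(\bl_n-\bl_0)}\widehat\psi_i\,\dd t.
\end{align*}
Lemma \ref{lem.lin} and the last two conditions in (\ref{stop}) give $E\sum_i\varepsilon_{n,i}^2\le2c_d+2L^2$. For fixed $i$, the same lemma, (\ref{psi.conv}) and $D_{\bl_0}\psi_i=\mathbf{0}$ give $E\varepsilon_{n,i}^2\to0$. For any $m$,
\[
\Big|\int s\,\dd W_n-\alpha_n(V_ns)\Big|\le\|s\|_2\Big(\sum_{i\le m}\varepsilon_{n,i}^2\Big)^{1/2}+\Big(\sum_{i>m}s_i^2\Big)^{1/2}\Big(\sum_i\varepsilon_{n,i}^2\Big)^{1/2}.
\]
On a compact subset of $L^2([0,1]^d)$, the tail $\sum_{i>m}s_i^2$ tends to zero uniformly as $m\to\infty$. So the left-hand side is $o_P(1)$ uniformly on such a set. With Step 2, this proves (\ref{W.lin}). The indicators $\ind_{[\mathbf{0},\bu]}$ form a compact set, so we also have
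\[
\|W_n-Y_n\|_\infty=o_P(1),\qquad Y_n(\bu)=\alpha_n(V_n\ind_{[\mathbf{0},\bu]}).
\]

\emph{Step 4: tightness.} For $q\ge2$ and $f\in L^2_0(C)$, the inequality of \cite{R70} states that
\[
E|\alpha_n(f)|^q\le c(q)\Big(\|f\|^q+n^{1-q/2}\int|f|^q\,\dd C\Big).
\]
Use $\int|f|^q\,\dd C\le\|f\|_\infty^{q-2}\|f\|^2$ and (\ref{Vn}). This gives $E|\alpha_n(V_ns)|^q\le c\|s\|_2^q$, with $c$ depending only on $q$ and $d$. For $q=2d+2$ we obtain
\[
E|Y_n(\bu)-Y_n(\bv)|^{2d+2}\le c\Big(\sum_j|u_j-v_j|\Big)^{d+1}.
\]
The $Y_n$ are continuous and vanish at $\mathbf{0}$, and the exponent on the right exceeds $d$. By the Kolmogorov--Chentsov criterion \citep[Cor.~16.9]{Ka02}, $(Y_n)$ is tight. Hence so is $(W_n)$.

\emph{Step 5: the estimator.} Fix an integer $L\ge p$. The grid $n^{-1/2}\mathbb{Z}^p$ has at least one and at most $(2L+1)^p$ points within distance $L/\sqrt n$ of $\bl_0$. Allowing repetitions, arrange them into $(2L+1)^p$ deterministic sequences. On the event $|\bl^*-\bl_0|\le L/\sqrt n$, the process $W_n$ equals one of the corresponding processes, each of which is tight and satisfies (\ref{W.lin}). By A1, the limit inferior of the probability of this event tends to one as $L\to\infty$. So $W_n$ itself is tight and satisfies (\ref{W.lin}). The central limit theorem and the identity $\langle V\ind_{[\mathbf{0},\bu]},V\ind_{[\mathbf{0},\bv]}\rangle=\prod_j\min(u_j,v_j)$ identify the limit. \hfill$\Box$

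\subsection*{Proof of Theorem \ref{thm.alt}}
Under B0, the $\bU_i$ are i.i.d.\ with law $P_n$. By contiguity, (\ref{W.lin}) and the asymptotic equicontinuity of $W_n$ remain valid. Now apply (\ref{third}), noting that $\langle Vs,h\rangle=\langle Vs,h_0\rangle=\int s(\bv)s_h(\bv)\,\dd\bv$. \hfill$\Box$

\subsection*{Proof of Theorem \ref{thm.flow}}
Taking $P_n=C$ shows that (b) implies (c). Assume (c), and let $\phi$ be smooth. The rank statistic $\sqrt n\int\phi\,\dd(\widehat C-C)$ has the same law under the given sequence as under $C$. By Lemma \ref{lem.lin}, contiguity and (\ref{third}), its two normal limits have means $\langle\cI_C\phi,g\rangle$ and $0$. So (a) holds.

Now assume (a). The functions $a_j$ in (\ref{div}) are absolutely continuous, with $a_j'(x)=E[g(\bU)\mid U_j=x]$ and $a_j(0)=a_j(1)=0$. By approximation, (\ref{div}) holds for all continuously differentiable $\phi$ on $[0,1]^d$. It also holds for the product of such a function with absolutely continuous functions of single coordinates. To see this, approximate each factor uniformly by smooth functions whose derivatives converge in $L^1(0,1)$, and use that $C$ has uniform margins.

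\emph{Step 1: straightening the vector field.} For each $j$, partition $(0,1)$ into the set $\{a_j=0\}$ and the open intervals that are the components of $\{a_j\ne0\}$. On each such interval $I$, choose a primitive $\tau_{j,I}$ of $1/a_j$. It maps $I$ strictly monotonically onto an open interval, whose upper endpoint we call $q_{j,I}\le\infty$.

The products $\Gamma=\Gamma_1\times\cdots\times\Gamma_d$ of members of these partitions form a countable partition of $(0,1)^d$ into \emph{cells}. Fix a cell $\Gamma$. Let $M$ be the set of those $j$ for which $\Gamma_j$ is a component of $\{a_j\neq0\}$, and let $\mathbf{b}\in\{0,1\}^d$ be the indicator vector of $M$. Let $\tau(\bu)$ have $j$th coordinate $\tau_{j,\Gamma_j}(u_j)$ for $j\in M$, and $u_j$ for $j\notin M$. Denote by $\nu$ the image under $\tau$ of the restriction of $C$ to $\Gamma$, and put $\tilde g=g\circ\tau^{-1}$. We claim that, for every continuously differentiable $H$ on $\R^d$ with compact support,
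\begin{equation}\label{straight}
\int H\tilde g\,\dd\nu=-\int\mathbf{b}^\mathsf{T}\nabla H\,\dd\nu.
\end{equation}

For $j\in M$, let $\theta_{j,\varepsilon}$ be the cut-off in (\ref{cutoff}) for the interval $\Gamma_j$, at whose endpoints $a_j$ vanishes. For $j\notin M$, let $\theta_{j,\varepsilon}=(1-|a_j|/\varepsilon)^+$, so that
\[
|a_j\theta_{j,\varepsilon}'|\le|a_j'|\,\ind\{0<|a_j|\le\varepsilon\}\quad\text{almost everywhere}.
\]
In both cases $\theta_{j,\varepsilon}\to\ind_{\Gamma_j}$ on $(0,1)$ and $\int_0^1|a_j\theta_{j,\varepsilon}'|\to0$. Apply (\ref{div}) to $\phi(\bu)=H(\tau(\bu))\prod_j\theta_{j,\varepsilon}(u_j)$, extended by zero where $\tau$ is undefined. The terms in which a cut-off is differentiated tend to zero, again because the margins of $C$ are uniform. Moreover,
\[
\sum_ja_j\,\partial_j(H\circ\tau)=(\mathbf{b}^\mathsf{T}\nabla H)\circ\tau+\sum_{j\notin M}a_j\,(\partial_jH)\circ\tau
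\]
is bounded, and the last sum vanishes on $\Gamma$. Dominated convergence gives (\ref{straight}).

\emph{Step 2: translation within a cell.} Let $\nu^t$ be the translate of $\nu$ by $t\mathbf{b}$, $t>0$, and put
\[
\Delta_\Gamma(t)=\Big\|\sqrt{\dd\nu^t}-\sqrt{\dd\nu}+\tfrac t2\,\tilde g\sqrt{\dd\nu}\Big\|_H^2.
\]
We claim that
\begin{equation}\label{Delta}
\Delta_\Gamma(t)\le t^2\int_\Gamma g^2\,\dd C,\qquad\Delta_\Gamma(t)=o(t^2)\quad\text{as }t\downarrow0.
\end{equation}
The argument is the classical one for location families \citep{H72}, applied line by line, as in the theory of differentiable measures \citep{B10}. If $\mathbf{b}=\mathbf{0}$, then (\ref{straight}) gives $\tilde g=0$ $\nu$-a.e., and $\Delta_\Gamma=0$. Otherwise, write the points of $\R^d$ as $\mathbf{z}+x\mathbf{b}$ with $\mathbf{z}\perp\mathbf{b}$, and disintegrate $\nu$ as $\nu_\mathbf{z}(\dd x)\,\mu(\dd\mathbf{z})$.

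Apply (\ref{straight}) to products $H_1(\mathbf{z})H_2(x)$, with $H_2$ in a countable set that is dense in $C_c^1(\R)$ for uniform convergence of the function and its derivative. It follows that, for $\mu$-almost every $\mathbf{z}$, the distributional derivative of $\nu_\mathbf{z}$ is the finite signed measure $\tilde g\nu_\mathbf{z}$. So $\nu_\mathbf{z}$ has the Lebesgue density $\rho_\mathbf{z}(x)=\int_{(-\infty,x]}\tilde g\,\dd\nu_\mathbf{z}$. This density is in turn absolutely continuous, with $\rho_\mathbf{z}'=\tilde g\rho_\mathbf{z}$. Differentiating $(\rho_\mathbf{z}+\varepsilon)^{1/2}$ and letting $\varepsilon\downarrow0$ shows that $\sqrt{\rho_\mathbf{z}}$ is locally absolutely continuous, with derivative $\gamma_\mathbf{z}=\frac12\tilde g\sqrt{\rho_\mathbf{z}}\in L^2(\R)$. Hence
\[
\sqrt{\rho_\mathbf{z}(x-t)}-\sqrt{\rho_\mathbf{z}(x)}+t\gamma_\mathbf{z}(x)=\int_0^t\big(\gamma_\mathbf{z}(x)-\gamma_\mathbf{z}(x-t')\big)\,\dd t'.
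\]
The squared norm of the left-hand side in $L^2(\dd x\,\mu(\dd\mathbf{z}))$ is $\Delta_\Gamma(t)$, and that of $\gamma$ is $\frac14\int_\Gamma g^2\,\dd C$. Minkowski's inequality and the continuity of translation in $L^2$ give (\ref{Delta}).

\emph{Step 3: the marginal transformations.} A translation may carry mass out of $\tau(\Gamma)$, so we modify it. Put $\Psi_{t,j}(x)=x$ if $a_j(x)=0$. On a component $I$ of $\{a_j\ne0\}$, put
\[
\Psi_{t,j}(x)=\tau_{j,I}^{-1}\Big(\min\Big\{\tau_{j,I}(x)+t,\ \frac{\tau_{j,I}(x)+q_{j,I}}2\Big\}\Big).
\]
This is a strictly increasing map of $I$ into itself, whichever the sign of $a_j$. So $\Psi_t=(\Psi_{t,1},\ldots,\Psi_{t,d})$ is a marginal transformation. It maps each cell into itself and tends pointwise to the identity as $t\downarrow0$.

In the coordinates $\mathbf{y}=\tau(\bu)$ of a cell, $\Psi_t$ agrees with translation by $t\mathbf{b}$ unless $\mathbf{y}+2t\mathbf{b}$ lies in
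\[
A=\{\mathbf{y}:y_j>q_{j,\Gamma_j}\text{ for some }j\in M\}.
\]
Since $\nu(A)=0$, the exceptional points have $\nu$-mass $\nu^{2t}(A)\le\Delta_\Gamma(2t)$. The images of $\nu$ under the two maps thus differ by a signed measure of total variation at most $2\Delta_\Gamma(2t)$. The same bound holds for the squared $\|\cdot\|_H$-distance between their square roots. Summing over the cells, and using (\ref{Delta}) and dominated convergence, we get
\begin{equation}\label{dqm}
\Big\|\sqrt{\dd\Psi_tC}-\sqrt{\dd C}+\tfrac t2\,g\sqrt{\dd C}\Big\|_H^2\le\sum_\Gamma\big(2\Delta_\Gamma(t)+4\Delta_\Gamma(2t)\big)=o(t^2).
\end{equation}

\emph{Step 4: addition of scores.} Let $\Psi^{(n)}$ be the map of Step 3 for $t=n^{-1/2}$, constructed from $-g$ in place of $g$. By (\ref{dqm}), $\Psi^{(n)}C$ has score $g$. Being a Borel injection, $\Psi^{(n)}$ induces a linear isometry
\[
T_n:f\sqrt{\dd\mu}\mapsto\big(f\circ(\Psi^{(n)})^{-1}\big)\sqrt{\dd\Psi^{(n)}\mu}.
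\]
For bounded continuous $f$ we have
\[
\big\|T_n(f\sqrt{\dd C})-f\sqrt{\dd\Psi^{(n)}C}\big\|_H=\|f-f\circ\Psi^{(n)}\|\to0,
\]
and so $T_n(f\sqrt{\dd C})\to f\sqrt{\dd C}$. By density this extends to all $f\in L^2(C)$. If $P_n$ has score $h$, it follows that
\begin{align*}
\sqrt{\dd\Psi^{(n)}P_n}&=\sqrt{\dd\Psi^{(n)}C}+\frac{T_n(h\sqrt{\dd C})}{2\sqrt n}+o(n^{-1/2})\\
&=\sqrt{\dd C}+\frac{(g+h)\sqrt{\dd C}}{2\sqrt n}+o(n^{-1/2})
\end{align*}
in $\|\cdot\|_H$. This is (b). \hfill$\Box$

\subsection*{Proof of Theorem \ref{thm.conv}}
Let $g\in L_0^2(C)$ be orthogonal to $K_C$, and take a sequence as in Theorem \ref{thm.flow}(c). Under it, $W_n'(\bu)$ has the same law as under $C$. Contiguity and (\ref{third}) then give $\langle f_\bu,g\rangle=0$. Hence every $f_\bu$ lies in $K_C$, which is finite-dimensional by Theorem \ref{thm.shuffle}. So the limiting covariance kernel $\langle f_\bu,f_\bv\rangle$ has finite rank, unlike that of a Wiener process. \hfill$\Box$

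\subsection*{Proof of Theorem \ref{thm.rank}}
By Theorem \ref{thm.flow} with $g=h_1-h$, we may replace $P_n$ by a sequence with score $h_1$ without changing the law of the ranks. The remaining conditioning argument follows \cite{BR97} and \citet[Thm.~2.1]{HNW14}.

All expectations below are under $C^n$. Let $L_n$ be the density of the absolutely continuous part of $P_n^n$. By (\ref{lan}), it converges in law to a variable with mean one. As $EL_n\le1$, it is uniformly integrable and $EL_n\to1$. Writing $R$ for the array of ranks, we have $L_n^R\ge E[L_n\mid R]$ and $EL_n^R\le1$. So $E|L_n^R-E[L_n\mid R]|\to0$.

Choose smooth $\phi^{(n)}$ with $\cI_C\phi^{(n)}\to h_1$ in $L^2(C)$, slowly enough that $\|\phi^{(n)}\|_{(2)}=o(\sqrt n)$. By Lemma \ref{lem.lin}, the rank statistic
\[
\widetilde L_n=\exp\Big(\sqrt n\int\phi^{(n)}\,\dd(\widehat C-C)-\tfrac12\|h_1\|^2\Big)
\]
satisfies $\log\widetilde L_n=\alpha_n(h_1)-\frac12\|h_1\|^2+o_P(1)$. Hence $\widetilde L_n-L_n=o_P(1)$. For any $m>0$, Jensen's inequality gives
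\[
E\big|E[L_n\mid R]-\min(\widetilde L_n,m)\big|\le E\big|L_n-\min(\widetilde L_n,m)\big|\le E(L_n-m)^++o(1).
\]
Letting $n\to\infty$ and then $m\to\infty$, we get $L_n^R-\widetilde L_n=o_P(1)$. Since $\log\widetilde L_n=O_P(1)$, we may take logarithms. \hfill$\Box$

\subsection*{Proof of Theorem \ref{thm.opt}}
By B1, for bounded $f$ the gradient of $\bl\mapsto\int f\,\dd C_\bl$ at $\bl_0$ is $\langle f,\sco\rangle$. The function $\cI_C\phi-\phi$ is a sum of bounded functions of single coordinates, so it has the same integral under all copulas. Hence
\[
D_{\bl_0}\phi=\langle\cI_C\phi,\sco\rangle,\qquad\phi\in\cS.
\]
Consequently $K_0$ is orthogonal to $\sco$, while the vectors $\langle\cI_C\phi_l,\sco\rangle$, $l\in J$, are linearly independent. Together with (\ref{K.split}), this gives $K_0=\{f\in K_C:\langle f,\sco\rangle=\mathbf{0}\}$.

The sum of a closed subspace and a finite-dimensional one is closed. So the orthogonal complement of $K_0$ in $L^2_0(C)$ is the sum of that of $K_C$ and the span of the entries of $\sco$. We can therefore write
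\begin{equation}\label{decomp}
h-h_0=g+\mathbf{t}^\mathsf{T}\sco,\qquad g\perp K_C,\quad\mathbf{t}\in\R^p.
\end{equation}
Take $\Psi^{(n)}$ from Theorem \ref{thm.flow}(b) for this $g$. Then $\Psi^{(n)}C_{\bl_0+\mathbf{t}/\sqrt n}$, which is defined for large $n$, has score $h-h_0$. Let $G_{(n)}$ be its image under $\mathbf{Q}$. This df has continuous margins and copula $C_{\bl_0+\mathbf{t}/\sqrt n}$. Since $h-h_0\perp K_0$, Theorem \ref{thm.alt} shows that $W_n$ converges weakly to $W$ under $G_{(n)}^n$.

Subtracting the expansions (\ref{lan}) for the two sequences, and using $\|h\|^2-\|h-h_0\|^2=\|h_0\|^2$, we find
\[
\log\frac{\dd F_{(n)}^n}{\dd G_{(n)}^n}=\alpha_n(h_0)-\tfrac12\|h_0\|^2+o_P(1).
\]
By contiguity this holds under both sequences. By (\ref{third}), $\alpha_n(h_0)$ is asymptotically normal with variance $\|h_0\|^2$, and with mean $0$ under $G_{(n)}^n$ and mean $\|h_0\|^2$ under $F_{(n)}^n$. The formula $d(P,P')=\int(1-\dd P/\dd P')^+\,\dd P'$ now gives the limit in (a). By the Cameron--Martin formula,
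\[
\log\frac{\dd\widetilde{\mathbb{W}}}{\dd\mathbb{W}}(W)=\int s_h\,\dd W-\tfrac12\|s_h\|_2^2.
\]
As $\|s_h\|_2=\|h_0\|$, the distance $d(\widetilde{\mathbb{W}},\mathbb{W})$ has the same value. This proves (a), and the Neyman--Pearson lemma gives (b).

By (\ref{W.lin}) and contiguity, $\int s_h\,\dd W_n=\alpha_n(h_0)+o_P(1)$ under both sequences. Under any fixed null distribution that satisfies A1--A3, (\ref{W.lin}) shows that $\int s_h\,\dd W_n$ is asymptotically $N(0,\|s_h\|_2^2)$. This proves (c).

Finally, let the $P_n$ be copulas. Then $h$, like each entry of $\sco$, is orthogonal to every function $\ind\{u_j\le x\}$. If $h_0=0$, the same is true of $g$ in (\ref{decomp}). All the $a_j$ then vanish, so (\ref{div}) gives $g=0$ and $h=\mathbf{t}^\mathsf{T}\sco$. The converse holds because $K_0$ is orthogonal to $\sco$. \hfill$\Box$

\end{document}
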